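\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{introremark}[theorem]{Remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\SL}{SL}

\title{Geometric bistellar moves and cofinality of regular subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that any two geometric triangulations of a closed hyperbolic, Euclidean, or spherical manifold are related by geometric bistellar moves. This was known in dimensions two and three, and in higher dimensions only after passing to iterated derived subdivisions. The theorem holds for all compact real projective manifolds, relative to any common subcomplex that contains the boundary. The main step factors an arbitrary interior flip into bistellar moves, with no convexity or shellability hypothesis on its link. We also treat ideal triangulations of cusped hyperbolic manifolds, allowing finite vertices at the intermediate stages.
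\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact $n$-manifold with a metric of constant curvature or, more generally, with a real projective structure. A triangulation of $M$ is \emph{geometric} if its simplices are straight. The convex hull of $n+2$ points in general position has exactly two triangulations with vertices among those points, and a \emph{geometric bistellar move} replaces one of them by the other inside a geometric triangulation of $M$. Pachner proved that PL homeomorphic closed combinatorial manifolds are related by combinatorial bistellar moves \cite{Pac91}, but the intermediate triangulations in his theorem need not be geometric. We consider the problem of whether they can always be chosen to be so.

The corresponding problem for stellar moves is well understood. Morelli and W{\l}odarczyk showed that rational simplicial fans with the same support are related by stellar subdivisions and their inverses \cite{Mor96, Wlo97}, and Adiprasito and Pak showed that any two triangulations of a polyhedron have a common stellar subdivision \cite{AP24}. Stellar moves, however, have infinitely many combinatorial types when $n \geq 3$, while bistellar moves have only $n+1$. Izmestiev and Schlenker passed from stellar to bistellar moves for convex polyhedra in $\RR^3$, allowing also displacements of vertices and stellar moves on the boundary \cite{IS10}. Kalelkar and Phanse solved the problem for manifolds of constant curvature in dimensions two and three. In higher dimensions they proved that two geometric triangulations become related by geometric bistellar moves after sufficiently many derived subdivisions \cite{KP20}. Our main result settles the problem in all dimensions.

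\begin{theorem}\label{thm:main}
Let $M$ be a compact real projective manifold, possibly with boundary. Let $K_1$ and $K_2$ be geometric triangulations of $M$, and let $L$ be a common subcomplex whose support contains $\partial M$. Then $K_1$ and $K_2$ are related by a finite sequence of geometric bistellar moves, through geometric triangulations that contain $L$.
\end{theorem}

\noindent Here all triangulations, including the intermediate ones, are simplicial complexes; see \S\ref{ss:manifolds} for the definitions. The theorem applies to closed hyperbolic, Euclidean, and spherical manifolds, with $L$ empty. It also applies to polyhedral domains in $\RR^n$, convex or not, with a fixed triangulation of the boundary.

Triangulations used in hyperbolic geometry often have ideal vertices, and identifications among the faces of a single simplex. We call these \emph{generalized} geometric triangulations, and discuss them in \S\ref{ss:cusped}.

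\begin{theorem}\label{thm:cusped}
Let $M$ be a complete hyperbolic, Euclidean, or spherical manifold of finite volume. Then any two generalized geometric triangulations of $M$ are related by a finite sequence of geometric bistellar moves.
\end{theorem}

\noindent In particular, two geometric ideal triangulations of a cusped hyperbolic manifold are connected through geometric triangulations that may have both ideal and finite vertices.

Both theorems are deduced from a local statement about fans. A \emph{flip} exchanges the two triangulations of a circuit of any dimension, joined with an arbitrary link. Stellar subdivisions are flips, and bistellar moves are the flips whose circuits are full dimensional. Each flip has a \emph{region}, outside of which it changes nothing (see \S\ref{ss:flips}).

\begin{theorem}\label{thm:local}
Let $\Sigma^+$ and $\Sigma^-$ be simplicial fans that differ by an interior flip with region $R$. Then they are related by a finite sequence of bistellar moves whose regions are contained in $R$. Moreover, the sequence can be chosen so that each cone of each intermediate fan belongs to $\Sigma^+$, belongs to $\Sigma^-$, or has a vertex in $R$.
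\end{theorem}

\noindent When the link is a regular fan, the moves can be read off from a line shelling. Complete fans in dimension at most two are regular, and so the difficulty begins with stellar subdivisions of edges in $4$-manifolds. We show that the link can be subdivided on both sides of the flip at once, at the cost of flips of smaller codimension (Lemma~\ref{lem:link}). Regular fans are cofinal among the iterated stellar subdivisions of the link, and the theorem follows by induction.

\begin{introremark}
The idea of enlarging the class of moves and then arguing by induction on the link comes from Lickorish's proof of Pachner's theorem \cite{Lic99}, where the combinatorial counterparts of flips are called stellar exchanges. That argument simplifies the link, by operations that need not be available when the positions of its vertices are prescribed. Here the link is only ever refined. The use of regular subdivisions to obtain factorizations goes back to \cite{Mor96}, and also underlies \cite{KP20}.
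\end{introremark}

\begin{introremark}
Our sequences insert and delete auxiliary vertices. Without auxiliary vertices, the triangulations of a point configuration need not be connected by flips \cite{San00}. Likewise, Theorem~\ref{thm:cusped} does not assert that ideal triangulations are connected through ideal triangulations. We give no bound on the number of moves. The moves also do not preserve unimodularity, so they have no bearing on Oda's strong factorization conjecture, which was recently proved in dimension three \cite{TZ26}.
\end{introremark}

\section{Preliminaries}

Vector spaces are real and finite dimensional. Fans are not assumed to be rational, and they are finite except in \S\ref{ss:cusped}. We refer to \cite[Chapters~2 and~5]{DRS10} for basic facts on circuits and regular subdivisions.

\subsection{Simplicial fans}

For a finite subset $S$ of a vector space $V$, we write $\spn{S}$ for its span, $\cone(S)$ for the set of its nonnegative linear combinations, and $S^\circ$ for the set of its positive linear combinations. Thus $S^\circ$ is the relative interior of $\cone(S)$, and $\emptyset^\circ = \{0\}$.

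We choose a nonzero vector on each ray of a simplicial fan, call these vectors \emph{vertices}, and identify each cone with its set of vertices. A simplicial fan $\Sigma$ is then the same thing as a simplicial complex of linearly independent subsets $\sigma \subset V$ such that the sets $\sigma^\circ$ are pairwise disjoint. The support $|\Sigma|$ is their union. The join of two complexes with disjoint vertex sets is $F * F' = \{\lambda \cup \lambda' : \lambda \in F,\ \lambda' \in F'\}$. In a join, a finite set $\tau$ stands for the complex of all of its subsets, and $\partial \tau$ for the complex of its proper subsets. In particular, $\partial\{v\} = \{\emptyset\}$ is the unit for joins. The star of $\tau \in \Sigma$ is $\st(\tau) = \tau * \lk(\tau)$, and the \emph{open star} is the union of the sets $\sigma^\circ$ with $\sigma \supset \tau$.

Let $W \subset V$ be a subspace. A complex $\Lambda$ of vectors in $V$ is a \emph{fan modulo $W$} if it projects isomorphically onto a simplicial fan in $V/W$. For instance, $\lk(\tau)$ is a fan modulo $\spn{\tau}$. If $\Lambda$ is a fan modulo $W$, then the addition map
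\begin{equation}\label{eq:add}
W \times |\Lambda| \longrightarrow V
\end{equation}
is injective. Hence, for any simplicial fan $T$ in $W$, the join $T * \Lambda$ is a simplicial fan with support $|T| + |\Lambda|$. We say that $\Lambda$ is \emph{complete modulo $W$} if its image has support $V/W$. In this case \eqref{eq:add} is a homeomorphism.

A \emph{wall} of a complete simplicial fan is a cone $\mu$ of codimension one. It lies in exactly two maximal cones $\lambda = \mu \cup \{y\}$ and $\lambda' = \mu \cup \{y'\}$. Suppose that $h$ is linear on each cone, and agrees with the linear forms $m_\lambda$ and $m_{\lambda'}$ on these two. Then $h$ is \emph{strictly convex across $\mu$} if $m_\lambda(y) > m_{\lambda'}(y)$, a condition that is symmetric in $\lambda$ and $\lambda'$. The fan is \emph{regular} if some such $h$ is strictly convex across every wall. The fan in the zero vector space is complete and regular.

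\subsection{Flips and bistellar moves}\label{ss:flips}

By a \emph{circuit} we mean a minimal linearly dependent set $Z$, with at least three elements, whose linear relation has coefficients of both signs. We write $Z = Z^+ \sqcup Z^-$ and express the relation as
\begin{equation}\label{eq:radon}
r \ = \ \sum_{z \in Z^+} a_z z \ = \ \sum_{z \in Z^-} a_z z, \qquad a_z > 0.
\end{equation}
The cone spanned by $Z$ has the two triangulations
\[
T^+ = Z^+ * \partial Z^- \qquad \text{and} \qquad T^- = Z^- * \partial Z^+ .
\]
The maximal cones of $T^\pm$ are the sets $Z \smallsetminus \{z\}$ with $z \in Z^\mp$. Both triangulations restrict to $\partial Z^+ * \partial Z^-$ on the relative boundary, and $Z^\circ$ is the open star of $Z^\pm$ in $T^\pm$.

\begin{definition}
Let $\Sigma^+$ be a simplicial fan in $V$ that contains $Z^+$, and suppose that $\st(Z^+) = T^+ * \Lambda$. The \emph{flip along $Z$} replaces the subcomplex $T^+ * \Lambda$ by $T^- * \Lambda$. Its \emph{link} is $\Lambda$, its \emph{region} is $Z^\circ + |\Lambda|$, and its \emph{codimension} is $\dim V/\spn{Z}$. A \emph{bistellar move} is a flip of codimension zero.
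\end{definition}

\noindent Since $\Lambda$ is the link of any maximal cone of $T^+$, it is a fan modulo $\spn{Z}$. The flip removes the cones that contain $Z^+$ and adds cones that contain $Z^-$. By \eqref{eq:add}, the relative interiors of the cones in either family partition the region. The result is therefore a simplicial fan $\Sigma^-$ with the same support, and the region is the open star of $Z^\pm$ in $\Sigma^\pm$. The inverse of a flip is a flip with the same link and region. If $\rho$ is a cone with at least two vertices, then the stellar subdivision at $x \in \rho^\circ$ is the flip with $Z^+ = \rho$ and $Z^- = \{x\}$.

A flip is \emph{interior} if $\Lambda$ is complete modulo $\spn{Z}$ or, equivalently, if the vector $r$ in \eqref{eq:radon} lies in the interior of the support.

\begin{lemma}\label{lem:criterion}
Suppose that a simplicial fan contains $T^+ * \Lambda$, where $\Lambda$ is complete modulo $\spn{Z}$. Then it admits an interior flip along $Z$ with link $\Lambda$.
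\end{lemma}

\begin{proof}
By \eqref{eq:add}, the support of $T^+ * \Lambda$ is a neighborhood of $r$. If $\sigma$ contains $Z^+$, then $r$ is in the closure of $\sigma^\circ$. So $\sigma^\circ$ meets this neighborhood, and $\sigma$ belongs to $T^+ * \Lambda$.
\end{proof}

\subsection{Geometric triangulations}\label{ss:manifolds}

Let $\Sph^n$ be the sphere of rays in $\RR^{n+1}$, with its action of the group $\SL^\pm_{n+1}(\RR)$ of matrices of determinant $\pm 1$. A \emph{straight simplex} in $\Sph^n$ is the set of rays in a simplicial cone. A \emph{real projective structure} on a connected $n$-manifold $M$, possibly with boundary, is given by a continuous and locally injective \emph{developing map} $D \colon \widetilde M \to \Sph^n$ from the universal cover, equivariant for a homomorphism $\pi_1(M) \to \SL^\pm_{n+1}(\RR)$. The map $D$ is open on the interior of $\widetilde M$, by invariance of domain. Disconnected manifolds are treated one component at a time.

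Spherical, Euclidean, and hyperbolic structures give projective structures, through the usual models
\begin{equation}\label{eq:models}
\{x_0^2 + \cdots + x_n^2 = 1\}, \qquad \{x_0 = 1\}, \qquad \{x_0^2 - x_1^2 - \cdots - x_n^2 = 1,\ x_0 > 0\}.
\end{equation}
In each model, the straight simplices are the nondegenerate geodesic simplices.

A \emph{geometric triangulation} of a compact projective manifold is a triangulation by a finite simplicial complex, such that $D$ maps each lifted simplex homeomorphically onto a straight simplex, taking faces to faces. A \emph{geometric bistellar move} between two such triangulations replaces a subcomplex that develops isomorphically onto $T^+$ by the triangulation of the same set that develops onto $T^-$, for some circuit of $n+2$ vectors in $\RR^{n+1}$.

\section{Cofinality of regular subdivisions}

The results of this section are variants of known ones; see \cite{Zee63, DCP85, Mor96, Wlo97}. We include proofs because we need them for real fans, and relative to a subfan that may not be subdivided.

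\subsection{Regular subdivisions}

Let $K'$ be a simplicial subdivision of a simplicial fan $K$. We say that $K'$ is \emph{regular over $K$} if there is a function $h$, linear on the cones of $K'$, with the following property. Whenever $\tau \in K'$ lies in $\cone(\sigma)$, for $\sigma \in K$, there is a linear form $m$ such that $m \leq h$ on $\cone(\sigma)$, with equality exactly on $\cone(\tau)$. It is equivalent to ask that, within each cone of $K$, the function $h$ be strictly convex across all interior walls of the induced subdivision.

\begin{lemma}\label{lem:regular}
Let $K''$ subdivide $K'$, and let $K'$ subdivide $K$.
\begin{enumerate}
\item If $K''$ is regular over $K'$, and $K'$ is regular over $K$, then $K''$ is regular over $K$.
\item If $K''$ is regular over $K$, then it is regular over $K'$.
\item Every iterated stellar subdivision of $K$ is regular over $K$.
\end{enumerate}
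\end{lemma}

\begin{proof}
For (1), let $h'$ and $h''$ be the given functions on $K'$ and $K''$. Within a cone of $K$, an interior wall of $K''$ either lies in an interior wall of $K'$, where $h'$ is strictly convex, or is interior to a maximal cone of $K'$, where $h'$ is linear and $h''$ is strictly convex. So $h' + \varepsilon h''$ has the required property for small $\varepsilon > 0$. For (2), use the same function. For (3), by (1) it is enough to treat a single stellar subdivision, and we take the function with value $-1$ at the new vertex and $0$ at the others.
\end{proof}

\subsection{Two cofinality statements}

\begin{lemma}\label{lem:chow}
Every complete simplicial fan $\Lambda$ has an iterated stellar subdivision that is regular.
\end{lemma}

\begin{proof}
Let $\ell_1, \ldots, \ell_s$ be equations for the hyperplanes spanned by the walls of $\Lambda$. Suppose that $\ell_i$ is positive on one vertex of a two-dimensional cone and negative on the other. Subdividing this cone at a zero of $\ell_i$ decreases the number of such cones. Treating $\ell_1, \ldots, \ell_s$ in turn, we obtain an iterated stellar subdivision $\Lambda'$ on whose cones the convex function $g = \sum |\ell_i|$ is linear. This function is strictly convex across the walls of $\Lambda'$ that lie in walls of $\Lambda$. Lemma~\ref{lem:regular}(3) gives a function $h$ that is strictly convex across the remaining walls. Then $g + \varepsilon h$ is strictly convex across all of them, for small $\varepsilon > 0$.
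\end{proof}

\begin{lemma}\label{lem:cofinal}
Let $K$ and $K'$ be simplicial fans with the same support, and let $L$ be a common subfan. Then $K$ has an iterated stellar subdivision that refines $K'$ and contains $L$.
\end{lemma}

\begin{proof}
We go through the cones of $K' \smallsetminus L$ in order of increasing dimension, making each one a union of cones of the current subdivision of $K$. In this proof we regard cones as subsets of the vector space. Let $A$ be the next cone, so that its relative boundary $\partial A$ is already a union of cones. For each cone $B$ of the current fan whose relative interior meets that of $A$, choose a vector $b_B$ in both relative interiors. No such $B$ is in $L$. Subdivide at these vectors, in order of decreasing $\dim B$, doing nothing when $B$ is a ray. This preserves $L$, and turns each such $B$ into the join of $b_B$ with the subdivided boundary $\partial B$.

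We show that $A \cap B$ is now a union of cones, for every cone $B$ of the previous fan, by induction on $\dim B$. If the relative interior of $B$ misses $A$, then $A \cap B = A \cap \partial B$. If it meets $\partial A$, then $B \subset \partial A$. Otherwise $b_B$ is defined. Given $x \in A \cap B$, let $t \geq 0$ be maximal such that $y = x - t b_B$ lies in $A \cap B$. Then $y$ lies in $\partial A$ or $\partial B$, and hence in $\partial B$, because $\partial A$ misses the relative interior of $B$. Thus
\[
A \cap B \ = \ \RR_{\geq 0}\, b_B + (A \cap \partial B),
\]
which is a union of cones by induction.
\end{proof}

\subsection{Factorization into flips}

\begin{proposition}\label{prop:flips}
Let $K'$ be a simplicial subdivision of a simplicial fan $K$, and let $L$ be a common subfan. Then $K$ and $K'$ are related by a finite sequence of flips, through subdivisions of $K$ that contain $L$.
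\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cofinal}, there is an iterated stellar subdivision $J$ of $K$ that refines $K'$, and an iterated stellar subdivision $J'$ of $K'$ that refines $J$, both containing $L$. By Lemma~\ref{lem:regular}, the fan $J'$ is regular over $K'$, hence over $J$, and hence over $K$. Since stellar subdivisions are flips, it suffices to connect $K$ to $J'$. We do so by varying heights, as in \cite[Chapter~7]{GKZ94}.

Let $A$ be the vertex set of $J'$. A height function $w \in \RR^A$ determines a regular subdivision of the configuration $A_\sigma = A \cap \cone(\sigma)$, for each $\sigma \in K$. Its cells are the subsets $C \subset A_\sigma$ for which some linear form is equal to $w$ on $C$ and less than $w$ on $A_\sigma \smallsetminus C$. These subdivisions are compatible with passage to faces, and form a subdivision $K_w$ of $K$. If $\sigma$ is in $L$ then $A_\sigma = \sigma$, so $K_w$ contains $L$. Each of the conditions $K_w = K$ and $K_w = J'$ holds on a nonempty open set of heights. For the first, make the heights large at the vertices that are not in $K$.

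Each circuit $Z$ contained in some $A_\sigma$ determines a hyperplane
\[
H_Z = \Big\{ w \in \RR^A : \sum_{z \in Z^+} a_z w(z) = \sum_{z \in Z^-} a_z w(z) \Big\}.
\]
Distinct circuits give distinct hyperplanes, and a cell of $K_w$ can contain $Z$ only if $w \in H_Z$. Off these hyperplanes, $K_w$ is simplicial and locally constant. Join the two open sets by a general segment, so that its endpoints lie on none of the hyperplanes and each of its points lies on at most one.

Suppose that the segment crosses $H_Z$ at $w$. If no cell of $K_w$ contains $Z$, then nothing changes. Otherwise, the dependent cells have the form $Z \sqcup \lambda$, with $\lambda$ independent modulo $\spn{Z}$. In particular $Z$ is itself a cell, and the sets $\lambda$ that occur form a simplicial complex $\Lambda$. On one side of $H_Z$ each of these cells is subdivided as $T^+ * \lambda$, on the other side it is subdivided as $T^- * \lambda$, and the independent cells are unchanged. A cone that has $Z^\pm$ as a face contains $r \in Z^\circ$, so it lies in a cell that has $Z$ as a face. The stars of $Z^\pm$ on the two sides are therefore $T^\pm * \Lambda$, and the crossing is a flip.
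\end{proof}

\section{The factorization theorem for flips}

We now prove Theorem~\ref{thm:local}. The basic operation replaces the star of a cone by the join of its boundary with a nearby vector (Lemma~\ref{lem:coning}). We apply it twice, first to factor a flip whose link is regular, and then to subdivide the link of an arbitrary interior flip.

\subsection{Coning off a star}

The order of the flips in the following lemma is a line shelling, in the sense of Bruggesser and Mani \cite{BM71}.

\begin{lemma}\label{lem:coning}
Let $\tau$ be a nonzero cone of a simplicial fan $\Sigma$ in $V$, with $\lk(\tau) = F * \Lambda$. Let $W$ be a subspace of dimension at least two that contains $\tau$ and the vertices of $F$. Suppose that $F$ projects onto a complete regular fan in $W/\spn{\tau}$, and that $\Lambda$ is complete modulo $W$. Choose $v \in \tau^\circ$, and choose $u \in W$ whose image in $W/\spn{\tau}$ is not in the span of any wall of $F$.

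Then, for all sufficiently small $\varepsilon > 0$, the vector $p = v + \varepsilon u$ lies in the open star of $\tau$, and there is a sequence of interior flips, each of codimension $\dim V/W$, that replaces
\[
\tau * F * \Lambda \qquad \text{by} \qquad p * \partial \tau * F * \Lambda.
\]
Their regions lie in the open star of $\tau$, and every cone that they create has $p$ as a vertex.
\end{lemma}

\begin{proof}
The open star of $\tau$ is a neighborhood of $v$, so it contains $p$ when $\varepsilon$ is small. For each maximal cone $\lambda$ of $F$, the set $\tau \cup \lambda$ is a basis of $W$. In this basis, the coefficient of $u$ at each $y \in \lambda$ is nonzero, and we write $\lambda = \lambda^+ \sqcup \lambda^-$ according to its sign. The coefficients of $p$ on $\lambda$ have the same signs, and we take $\varepsilon$ so small that its coefficients on $\tau$ are positive, for every $\lambda$. Then $Z_\lambda = \tau \cup \lambda \cup \{p\}$ is a circuit that spans $W$, with
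\[
Z_\lambda^+ = \tau \cup \lambda^+ \qquad \text{and} \qquad Z_\lambda^- = \{p\} \cup \lambda^- .
\]

Let $m_\lambda$ be the linear pieces of a function on $W/\spn{\tau}$ that is strictly convex across every wall of $F$. Number the maximal cones $\lambda_1, \ldots, \lambda_s$ so that the values $m_{\lambda_i}(u)$ are nonincreasing. Suppose that $\lambda'$ is adjacent to $\lambda$ along the wall $\lambda \smallsetminus \{y\}$. Then $m_\lambda - m_{\lambda'}$ vanishes on the wall and is positive on $y$. Evaluating at $u$, we see that $\lambda'$ comes after $\lambda$ if $y \in \lambda^+$, and before $\lambda$ if $y \in \lambda^-$.

For $0 \leq j \leq s$, let $S_j$ be the complex whose maximal cones are
\begin{itemize}
\item[(a)] the sets $\tau \cup \lambda_i$, for $i > j$;
\item[(b)] the sets $\{p\} \cup (\tau \smallsetminus \{t\}) \cup \lambda_i$, for $i \leq j$ and $t \in \tau$;
\item[(c)] the sets $\{p\} \cup \tau \cup \mu$, where $\mu$ is a wall between $\lambda_i$ and $\lambda_{i'}$ with $i \leq j < i'$.
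\end{itemize}
Thus $S_0 = \tau * F$ and $S_s = p * \partial \tau * F$. Suppose that, after $j-1$ flips, we have a fan in which the support of $\st(\tau)$ is triangulated by $S_{j-1} * \Lambda$. Put $\lambda = \lambda_j$. The maximal cones of the triangulation $T^+$ of $Z_\lambda$ are
\[
\tau \cup \lambda \qquad \text{and} \qquad \{p\} \cup \tau \cup (\lambda \smallsetminus \{y\}), \ \text{ for } y \in \lambda^- .
\]
By the choice of order, these are exactly the maximal cones of $S_{j-1}$ that are not in $S_j$. Similarly, the maximal cones of $T^-$ are
\[
\{p\} \cup (\tau \smallsetminus \{t\}) \cup \lambda, \ \text{ for } t \in \tau, \qquad \text{and} \qquad \{p\} \cup \tau \cup (\lambda \smallsetminus \{y\}), \ \text{ for } y \in \lambda^+ ,
\]
and these are exactly the maximal cones of $S_j$ that are not in $S_{j-1}$. By Lemma~\ref{lem:criterion}, there is an interior flip along $Z_\lambda$ with link $\Lambda$, and it replaces $S_{j-1} * \Lambda$ by $S_j * \Lambda$.

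The region of this flip is an open subset of $|\st(\tau)|$. It therefore lies in the interior of $|\st(\tau)|$, which is the open star of $\tau$ by \eqref{eq:add}. The cones that the flip creates contain $Z_\lambda^-$, and hence have $p$ as a vertex.
\end{proof}

\subsection{Flips with regular links}

For the rest of this section, $\Sigma^+$ and $\Sigma^-$ differ by an interior flip along $Z$, with link $\Lambda$, region $R$, and codimension $c$. The vector $r$ is as in \eqref{eq:radon}. We say that a sequence of interior flips, starting from $\Sigma^+$ or $\Sigma^-$, is \emph{confined to $R$} if all of its regions lie in $R$ and every cone that it creates has a vertex in $R$.

The images of the vectors of $Z^\mp$ in $\spn{Z}/\spn{Z^\pm}$ span that space and satisfy a single relation, whose coefficients are positive. So $\partial Z^\mp$ projects onto the fan over the faces of a simplex that contains the origin in its interior. This fan is complete and regular: the function with value $1$ on all of its vertices is strictly convex across every wall.

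\begin{lemma}\label{lem:regularlink}
Suppose that the image of $\Lambda$ in $V/\spn{Z}$ is regular. Then there are sequences of bistellar moves, confined to $R$, that take $\Sigma^+$ and $\Sigma^-$ to the same fan.
\end{lemma}

\begin{proof}
The link of $Z^\pm$ in $\Sigma^\pm$ is $F^\pm = \partial Z^\mp * \Lambda$, which is complete modulo $\spn{Z^\pm}$. We first check that its image is regular. Let $g$ be the pullback to $V/\spn{Z^\pm}$ of a function that is strictly convex across the walls of $\Lambda$. Let $f$ be linear on the cones of $F^\pm$, with value $1$ on the vertices of $\partial Z^\mp$ and value $0$ on the vertices of $\Lambda$. There are two kinds of walls. Across the union of a maximal cone of $\partial Z^\mp$ with a wall of $\Lambda$, the function $g$ is strictly convex. Across the union of a wall of $\partial Z^\mp$ with a maximal cone of $\Lambda$, the function $g$ is linear and $f$ is strictly convex. So $g + \delta f$ is strictly convex across every wall, for small $\delta > 0$.

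Apply Lemma~\ref{lem:coning} to $\Sigma^\pm$, with $\tau = Z^\pm$, $F = F^\pm$, and $W = V$, the second factor of the link being $\{\emptyset\}$. Since $r$ lies in the relative interiors of both $Z^+$ and $Z^-$, we may use the same vector $p = r + \varepsilon u$ on both sides. In both cases, the result consists of the cones common to $\Sigma^+$ and $\Sigma^-$, together with those of $p * \partial Z^+ * \partial Z^- * \Lambda$.
\end{proof}

\subsection{Subdividing the link of a flip}

\begin{lemma}\label{lem:link}
Let $\rho \in \Lambda$ have $k \geq 2$ vertices, and let $x \in \rho^\circ$. Then there are sequences of interior flips of codimension $c - k$, confined to $R$, that take $\Sigma^+$ and $\Sigma^-$ to fans $\Sigma_1^+$ and $\Sigma_1^-$ with the following property. The fans $\Sigma_1^\pm$ differ by an interior flip along $Z$, whose region lies in $R$ and whose link, modulo $\spn{Z}$, is the stellar subdivision of $\Lambda$ at $x$.
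\end{lemma}

\begin{proof}
Let $\Lambda_\rho$ be the link of $\rho$ in $\Lambda$. The cone $\tau^\pm = Z^\pm \cup \rho$ has link $\partial Z^\mp * \Lambda_\rho$ in $\Sigma^\pm$. Let $W = \spn{Z \cup \rho}$, which has codimension $c - k$. Then $\Lambda_\rho$ is complete modulo $W$, and $\partial Z^\mp$ projects onto a complete regular fan in
\[
W/\spn{\tau^\pm} \ \cong \ \spn{Z}/\spn{Z^\pm}.
\]
The vector $r + x$ lies in the relative interiors of both $\tau^+$ and $\tau^-$. Choose a general $u \in \spn{Z}$ and a small $\varepsilon > 0$, and apply Lemma~\ref{lem:coning} on both sides with the same vector
\[
q = r + x + \varepsilon u .
\]
Call the resulting fans $\Sigma_1^\pm$. The open star of $\tau^\pm$ lies in that of $Z^\pm$, which is $R$, so both sequences are confined to $R$.

In $\Sigma_1^\pm$, the star of $\tau^\pm$ has been replaced by
\begin{equation}\label{eq:newstar}
q * \partial(Z^\pm \cup \rho) * \partial Z^\mp * \Lambda_\rho
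\ = \ \big( T^\pm * q * \partial \rho * \Lambda_\rho \big) \ \cup \ \big( \partial Z^+ * \partial Z^- * q * \rho * \Lambda_\rho \big).
\end{equation}
Let $\Lambda_1$ be obtained from $\Lambda$ by replacing $\rho * \Lambda_\rho$ with $q * \partial \rho * \Lambda_\rho$. Since $q \equiv x$ modulo $\spn{Z}$, this complex projects onto the stellar subdivision of $\Lambda$ at $x$. By \eqref{eq:newstar}, the star of $Z^\pm$ in $\Sigma_1^\pm$ is $T^\pm * \Lambda_1$. The cones of $\Sigma_1^\pm$ that do not contain $Z^\pm$ are the cones common to $\Sigma^+$ and $\Sigma^-$, together with those in the last term of \eqref{eq:newstar}, and this collection does not depend on the sign. Hence $\Sigma_1^+$ and $\Sigma_1^-$ differ by the flip along $Z$ with link $\Lambda_1$. Finally, $q - x$ lies in $Z^\circ$ for small $\varepsilon$, so $Z^\circ + |\Lambda_1|$ is contained in $Z^\circ + |\Lambda| = R$.
\end{proof}

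\begin{proof}[Proof of Theorem~\ref{thm:local}]
We argue by induction on the codimension $c$. When $c = 0$ there is nothing to prove, so assume $c > 0$. By Lemma~\ref{lem:chow}, some sequence of stellar subdivisions makes the image of $\Lambda$ in $V/\spn{Z}$ regular. Apply Lemma~\ref{lem:link} once for each subdivision in this sequence, and then apply Lemma~\ref{lem:regularlink}. This takes $\Sigma^+$ and $\Sigma^-$ to the same fan, by sequences of interior flips that are confined to $R$ and have codimension less than $c$. Each cone of each fan that occurs belongs to $\Sigma^+$, belongs to $\Sigma^-$, or has a vertex in $R$.

Now factor each of these flips into bistellar moves, using the induction hypothesis. For a flip with region $R' \subset R$, the regions of the moves lie in $R'$, and each cone that occurs either belongs to one of the two fans related by that flip or has a vertex in $R'$. The concatenated sequence therefore has the required properties.
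\end{proof}

\section{Geometric triangulations of manifolds}

\subsection{Working in charts}

Let $K$ be a simplicial fan in a vector space of any dimension, and let $P$ be the space of rays in its support. A \emph{chart} at a nonzero cone $\sigma \in K$ is an injective map
\[
\varphi_\sigma \colon |\st(\sigma)| \longrightarrow \RR^{n+1}
\]
that is linear on each cone and takes $\sigma^\circ$ into the interior of its image. Two triangulations of $P$ \emph{differ by a bistellar move in this chart} if they agree outside the open star of $\sigma$, both restrict to triangulations of the star, and $\varphi_\sigma$ takes these restrictions to simplicial fans that differ by a bistellar move. Note that such triangulations need not be subdivisions of $K$.

\begin{proposition}\label{prop:charts}
Let $L$ be a subfan of $K$, and suppose that a chart is given at each nonzero cone of $K \smallsetminus L$. Let $K'$ be a simplicial subdivision of $K$ that contains $L$. Then $K$ and $K'$ are related by a finite sequence of bistellar moves in these charts, through triangulations of $P$ by simplicial complexes that contain $L$.
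\end{proposition}

\begin{proof}
By Proposition~\ref{prop:flips}, it suffices to connect two subdivisions $K^+$ and $K^-$ of $K$ that contain $L$ and differ by a flip along a circuit $Z$. Let $\sigma \in K$ be the cone with $r \in \sigma^\circ$. Then $\sigma$ is not in $L$, since otherwise it would be equal to the cone $Z^+$, which the flip removes. Both $Z^+$ and $Z^-$ lie in $\cone(\sigma)$, where $\varphi_\sigma$ is linear and injective, so $\varphi_\sigma(Z)$ is a circuit. The region $R$ of the flip lies in the open star of $\sigma$.

It follows that $\varphi_\sigma$ takes the restrictions of $K^\pm$ to the star of $\sigma$ to simplicial fans $\Sigma^\pm$ in $\RR^{n+1}$ that differ by a flip along $\varphi_\sigma(Z)$. This flip is interior, because $\varphi_\sigma(r)$ is an interior point of their support. Factor it into bistellar moves by Theorem~\ref{thm:local}, and transport these by $\varphi_\sigma^{-1}$. They change nothing outside $R$, which is disjoint from $|L|$. So they give a sequence of decompositions of $P$ into embedded simplices, all containing $L$.

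It remains to check that these decompositions are simplicial complexes, that is, that two simplices in one of them with the same vertices coincide. If one of the vertices lies in $R$, then both simplices lie in the star of $\sigma$, and they coincide because the decomposition is a fan in the chart. Otherwise, by the last assertion of Theorem~\ref{thm:local}, each of the two simplices belongs to $K^+$ or to $K^-$. They are then convex cones in the vector space containing $K$, and are determined by their vertices.
\end{proof}

\subsection{Compact manifolds}

\begin{lemma}\label{lem:common}
Let $K_1$ and $K_2$ be geometric triangulations of a compact real projective manifold $M$, with a common subcomplex $L$. Then they have a common geometric subdivision that contains $L$.
\end{lemma}

\begin{proof}
Let $A_1$ and $A_2$ be lifts to $\widetilde M$ of simplices of $K_1$ and $K_2$. The inverses of $D|_{A_1}$ and $D|_{A_2}$ give two sections of $D$ over the convex polytope $D(A_1) \cap D(A_2)$. The set where they agree is closed, and it is open because $D$ is locally injective. So $A_1 \cap A_2$ is either empty or mapped homeomorphically onto this polytope. The nonempty intersections form a polyhedral complex, which contains the lifts of the simplices of $L$ as cells. The group $\pi_1(M)$ permutes the cells freely, and there are finitely many orbits because the simplices are compact and the action on $\widetilde M$ is proper.

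Triangulate the cells that do not lie over $L$ in order of increasing dimension, by joining the triangulated boundary of each to a point in its relative interior, chosen equivariantly. The result descends to $M$. It subdivides each simplex of $K_1$ and of $K_2$ into straight simplices, and hence is a simplicial complex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:common}, it is enough to connect a geometric triangulation $K$ to a geometric subdivision $K'$, where both contain $L$. For each lifted vertex $v$ of $K$, choose a nonzero vector on the ray $D(v)$, equivariantly with respect to $\pi_1(M)$. Realize $K$ as a fan of coordinate cones, in the vector space with one basis vector for each of its vertices. The chosen vectors identify each coordinate cone linearly with the cone over the developed image of any lift of the corresponding simplex. In this way $M$ is identified with the space of rays of the fan $K$, and $K'$ with a simplicial subdivision of this fan.

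Let $\sigma$ be a simplex of $K$ that is not in $L$. Its star is contractible, and so lifts to $\widetilde M$. Developing a lift gives a map $\varphi_\sigma \colon |\st(\sigma)| \to \RR^{n+1}$ that is linear on each cone. Let $b \in \sigma^\circ$. Since $L$ contains $\partial M$, the map $\varphi_\sigma$ is an open embedding near $b$. If $\varphi_\sigma(x) = \varphi_\sigma(y)$, then $\varphi_\sigma(b + \varepsilon x) = \varphi_\sigma(b + \varepsilon y)$ for all $\varepsilon > 0$, and hence $x = y$. Therefore $\varphi_\sigma$ is a chart.

Simplices that are straight in these charts are straight in $M$, and bistellar moves in these charts are geometric bistellar moves. The theorem now follows from Proposition~\ref{prop:charts}.
\end{proof}

\begin{remark}
If $K_1$ and $K_2$ do not agree on $\partial M$, then the same argument, with $L$ empty, relates them by geometric bistellar moves together with stellar subdivisions at boundary points and their inverses. Indeed, the only flips that it leaves unfactored are those for which $r$ lies on the boundary, and the two sides of any flip have the same stellar subdivision at $r$.
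\end{remark}

\subsection{Manifolds of finite volume}\label{ss:cusped}

Let $X$ be one of the models \eqref{eq:models}, and let $M = X/G$, where $G$ is a discrete group of isometries that acts freely with quotient of finite volume. Let $\Omega \subset \RR^{n+1}$ be the cone over $X$ together with, in the hyperbolic case, the null rays that correspond to parabolic fixed points of $G$. We call these the \emph{ideal rays}.

\begin{definition}
A \emph{generalized geometric triangulation} of $M$ is a $G$-invariant simplicial fan, possibly infinite, with support $\Omega$ and finitely many orbits of cones. A \emph{geometric bistellar move} on it consists of a bistellar move and all of its translates, performed simultaneously, where the translates of the region by distinct elements of $G$ are required to be disjoint.
\end{definition}

The stabilizer of an ideal ray preserves horospheres, and so fixes the ray pointwise. We may therefore choose the vertices of such a fan equivariantly. If a nonzero cone is not an ideal ray, then the sum of its vertices spans a ray through $X$, and hence its stabilizer is trivial.

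We also use the following finiteness property. Given two simplices, each taken from some generalized geometric triangulation, only finitely many translates of one meet the other in $X$. To see this, remove an invariant family of disjoint open horoballs. Take them so small that each of the two simplices meets only the horoballs centered at its own ideal vertices, and meets these in the cones over its compact horospherical cross sections. Two translates that meet in $X$ then meet outside the horoballs. The truncated simplices are compact, and $G$ acts properly, so the assertion follows. In particular, each nonzero cone other than an ideal ray has a finite star, whose support is a neighborhood of the relative interior of that cone.

\begin{proof}[Proof of Theorem~\ref{thm:cusped}]
We first connect a generalized geometric triangulation to its barycentric subdivision. The latter is obtained by stellar subdivision of the original $k$-simplices, at the sums of their vertices, for $k = n, \ldots, 1$. When stage $k$ begins, no simplex has two original $k$-simplices as faces, since their union would be an original simplex of larger dimension. The open stars of the original $k$-simplices are thus pairwise disjoint, and $G$ permutes them freely. For each orbit, apply Theorem~\ref{thm:local} to the stellar subdivision of the star of one representative, and translate the resulting moves by $G$. This carries out stage $k$ by geometric bistellar moves.

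After one barycentric subdivision, the vertices of each simplex lie in distinct orbits, so the quotient by $G$ is a regular cell complex whose cells are simplices. After a second, the quotient is a simplicial complex. We may therefore assume that the two given triangulations descend to simplicial complexes $K_1$ and $K_2$, which triangulate $M$ with one vertex added for each cusp. Let $L$ be the set of these added vertices.

The intersections of the cones of the two fans form a $G$-invariant fan, which has finitely many orbits by the finiteness property above. Triangulating it equivariantly, as in Lemma~\ref{lem:common}, gives a common subdivision $K'$ of $K_1$ and $K_2$, and $K'$ contains $L$.

Realize $K_i$ as a fan of coordinate cones, using the equivariant choice of vertices. If $\sigma$ is not in $L$, then the projection from $X$ is a local homeomorphism along the relative interior of any lift $\widetilde \sigma$. Because $K_i$ is simplicial, the star of $\widetilde \sigma$ maps isomorphically onto the star of $\sigma$, and the inverse of this map is a chart at $\sigma$. By Proposition~\ref{prop:charts}, each $K_i$ is related to $K'$ by bistellar moves in these charts. The region of each move embeds in $M$, so the moves lift to geometric bistellar moves of generalized triangulations, as required.
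\end{proof}

\begin{thebibliography}{GKZ94}

\bibitem[AP24]{AP24}
K.~Adiprasito and I.~Pak, \emph{All triangulations have a common stellar subdivision}, preprint arXiv:2404.05930, 2024, to appear in Invent. Math.

\bibitem[BM71]{BM71}
H.~Bruggesser and P.~Mani, \emph{Shellable decompositions of cells and spheres}, Math. Scand. \textbf{29} (1971), 197--205.

\bibitem[DCP85]{DCP85}
C.~De~Concini and C.~Procesi, \emph{Complete symmetric varieties. II. Intersection theory}, Algebraic groups and related topics, Adv. Stud. Pure Math., vol.~6, North-Holland, Amsterdam, 1985, pp.~481--513.

\bibitem[DRS10]{DRS10}
J.~De~Loera, J.~Rambau, and F.~Santos, \emph{Triangulations}, Algorithms and Computation in Mathematics, vol.~25, Springer, Berlin, 2010.

\bibitem[GKZ94]{GKZ94}
I.~Gelfand, M.~Kapranov, and A.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, Boston, 1994.

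\bibitem[IS10]{IS10}
I.~Izmestiev and J.-M. Schlenker, \emph{Infinitesimal rigidity of polyhedra with vertices in convex position}, Pacific J. Math. \textbf{248} (2010), no.~1, 171--190.

\bibitem[KP20]{KP20}
T.~Kalelkar and A.~Phanse, \emph{Geometric bistellar moves relate geometric triangulations}, Topology Appl. \textbf{285} (2020), 107390.

\bibitem[Lic99]{Lic99}
W.~B.~R. Lickorish, \emph{Simplicial moves on complexes and manifolds}, Proceedings of the Kirbyfest, Geom. Topol. Monogr., vol.~2, 1999, pp.~299--320.

\bibitem[Mor96]{Mor96}
R.~Morelli, \emph{The birational geometry of toric varieties}, J. Algebraic Geom. \textbf{5} (1996), no.~4, 751--782.

\bibitem[Pac91]{Pac91}
U.~Pachner, \emph{P.L. homeomorphic manifolds are equivalent by elementary shellings}, European J. Combin. \textbf{12} (1991), no.~2, 129--145.

\bibitem[San00]{San00}
F.~Santos, \emph{A point set whose space of triangulations is disconnected}, J. Amer. Math. Soc. \textbf{13} (2000), no.~3, 611--637.

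\bibitem[TZ26]{TZ26}
Y.~Tschinkel and Z.~Zhang, \emph{Oda's conjecture in dimension 3}, preprint arXiv:2612.15257, 2026.

\bibitem[W{\l}o97]{Wlo97}
J.~W{\l}odarczyk, \emph{Decomposition of birational toric maps in blow-ups and blow-downs}, Trans. Amer. Math. Soc. \textbf{349} (1997), no.~1, 373--411.

\bibitem[Zee63]{Zee63}
E.~C. Zeeman, \emph{Seminar on combinatorial topology}, Institut des Hautes \'Etudes Scientifiques, 1963.

\end{thebibliography}

\end{document}
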